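\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand\RR{\mathbb{R}}
\newcommand\cA{\mathcal{A}}
\newcommand\bX{\overline{X}}
\newcommand\Aut{\operatorname{Aut}}
\newcommand\orient{\operatorname{or}}

\numberwithin{equation}{section}
\newtheorem*{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{case}{Case}

\title{Spanning Trees and the Integral Formulas\\ for Vassiliev Invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chern--Simons perturbation theory attaches to each weight diagram a sum of
integrals over configuration spaces. Building on work of Bott and
Taubes~\cite{BT}, D.~Thurston~\cite{Th} and Altschuler and Freidel~\cite{AF}
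showed that this sum, corrected for the anomaly, is a knot invariant. Detailed
accounts have since been given by Poirier~\cite{Po}, Voli\'c~\cite{Vo} and
Lescop~\cite{Les}.

The hard part of these proofs, whether it is carried out or quoted, is the
construction of a manifold with corners on which the integrands are smooth.
I replace it by an argument of about a page. One takes a spanning tree of least
length, and uses as coordinates the directions of its edges and the ratios of
consecutive lengths. A single inequality then handles collisions in space,
collisions on the knot and escape to infinity (Section~\ref{sec:charts}).

The result is a short, complete proof of Thurston's main theorem, for every
weight diagram and with an explicit correction term. I also compute the top
derivative of the invariant without passing to a singular limit
(Section~\ref{sec:vassiliev}).
\end{abstract}

\tableofcontents

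\section{Introduction}

\subsection{Motivation}

A \emph{knot} is a smooth embedding $K$ of $S^1=\RR/\mathbb Z$ in $\RR^3$.
Suppose that the vertices of a graph are placed in space, some of them on the
knot. Each straight edge then has a direction in $S^2$, by which we can pull
back the rotation invariant area form $\omega$ of total area $1$. Multiplying
these forms and integrating over all placements gives a function of $K$. We
want combinations of such functions that are constant along every smooth
isotopy $K_\tau$, $0\le\tau\le1$.

The integrands are closed, so their variation should be given by Stokes'
theorem. The obstacle is that an edge has no direction when its ends meet, and
that vertices may run off to infinity.

\subsection{The Writhe}

The graph with one chord shows how to proceed. Its integral is the
\emph{writhe}
\[
W(K)=\int_{S^1\times(0,1)}u^*\omega,\qquad
u(s,\ell)=\frac{K(s+\ell)-K(s)}{|K(s+\ell)-K(s)|}.
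\]
As $\ell\to0$ the chord shrinks, but after division by $\ell$ it becomes
\begin{equation}\label{eq:divided}
\frac{K(s+\ell)-K(s)}{\ell}=\int_0^1K'(s+t\ell)\,dt,
\end{equation}
which is smooth and nonzero at $\ell=0$. The end $\ell=1$ is similar. So $u$
extends smoothly to the closed annulus, with boundary values $v$ and $-v$,
where $v=K'/|K'|$. During an isotopy, Stokes' theorem gives
\begin{equation}\label{eq:writhe}
\frac{d}{d\tau}W(K_\tau)=2A(\tau),\qquad
A(\tau)=\int_{S^1}\omega(\partial_\tau v,\partial_sv)\,ds .
\end{equation}

\subsection{Larger Graphs}

The first invariant of this kind, in degree two, is due to Guadagnini,
Martellini and Mintchev~\cite{GMM} and Bar-Natan~\cite{BN1}. In a larger graph
many vertices can collide at many different rates. Bott and Taubes~\cite{BT}
and Thurston~\cite{Th} control this with the compactification of Fulton and
MacPherson~\cite{FM} and Axelrod and Singer~\cite{AS}. That route has three
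stages. One resolves all the diagonals and obtains a manifold with corners. One
shows that it remains so when some points are confined to the knot. Finally,
one adds a point at infinity and extends the directions there. The accounts
in~\cite{AF,Vo} quote these results. The self-contained proofs that I know,
those of Poirier~\cite{Po} and Lescop~\cite{Les}, describe the limit
configurations by nested families of subsets and build charts around the
resulting strata. Poirier's is the closest to the present one.

Here I imitate \eqref{eq:divided} directly. Each edge vector is a sum along a
path in a spanning tree, and I divide it by the longest length on that path.
The quotient is smooth by inspection. If the tree has least length, the
quotient is also bounded away from zero. This replaces all three stages. There
are no iterated blowups or nested families, the knot is never straightened, and
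strata of codimension two or more never have to be described. Apart from
calculus, the only result quoted is Bar-Natan's combinatorial description of
the algebra of diagrams, which is needed to state the theorem.

The ingredients have a history. Ratios of ordered lengths are Hepp's sector
variables~\cite{He}, and trees adapted to a sector are a standard tool in power
counting. The exchange property of shortest trees is classical~\cite{Kr}.
Monomial charts appear in De Concini and Procesi~\cite{DP}. Sinha~\cite{Si}
compactifies by recording directions and ratios. Recording all ratios leads to
the leveled spaces of Ulyanov~\cite{Ul} and of Lambrechts, Turchin and
Voli\'c~\cite{LTV}. Separating only adjacent vertices follows Poirier. My
contribution is the atlas of Proposition~\ref{prop:atlas}, which includes the
knot and infinity, together with its short proof. Once that is in hand the plan
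is the one of Bott and Taubes, and the arguments for individual faces are
adapted from \cite{Ko,BT,Th,AF,Po}. I give them in full.

Section~\ref{sec:weights} states the theorem, and Section~\ref{sec:config}
constructs the compactification. Sections~\ref{sec:variation}
and~\ref{sec:hidden} dispose of all faces except the anomalous ones, which are
summed in Section~\ref{sec:anomaly}. Two sign computations are left to
Appendix~\ref{sec:signs}. Thurston also discusses other forms on the spheres
and a rationality theorem. Those are separate from his main theorem, and I do
not treat them.

\section{Weight Diagrams and Their Integrals}\label{sec:weights}

A \emph{graph} $\Gamma$ will be a connected trivalent graph with a
distinguished directed cycle, the \emph{circle}. Vertices on the circle are
\emph{legs}, and the others are \emph{free}. Edges on the circle are
\emph{arcs}, and the others are \emph{propagators}. No propagator may be a
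loop. If there are $n$ legs, $m$ free vertices and $p$ propagators, then
$2p=n+3m$, and the \emph{degree} is $k=(n+m)/2=p-m$. The bare circle counts as
a graph of degree $0$ with one arc. The only graph of degree $1$ is the single
chord $\Theta$. An \emph{orientation} is a cyclic order of the half-edges at
each free vertex. Isomorphisms preserve the directed circle and disregard
orientations.

Let $\cA$ be the real vector space spanned by oriented graphs, completed by
degree, modulo the $STU$ relation
\begin{equation}\label{eq:STU}
[\Gamma_S]+[\Gamma_{12}]-[\Gamma_{21}]=0 .
\end{equation}
In $\Gamma_S$ a propagator $e$ joins a leg to a free vertex with cyclic order
$(e,1,2)$. In $\Gamma_{ij}$ the edge $e$ is removed, and the half-edges $i,j$
are attached to the circle in its place, in that order. (Any term with a looped
propagator is read as zero.)

\begin{proposition}[Bar-Natan {\cite[Theorems 6 and 7]{BN2}}]\label{prop:BN}
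The inclusion of chord diagrams identifies $\cA$, degree by degree, with the
space of chord diagrams modulo the $4T$ relation. In $\cA$, reversing the order
at a free vertex changes the sign, and the $IHX$ relation
\begin{equation}\label{eq:IHX}
[\Gamma_{12|34}]+[\Gamma_{23|14}]+[\Gamma_{31|24}]=0
\end{equation}
holds, where in $\Gamma_{hi|j4}$ the ends of a propagator $e$ have cyclic
orders $(e,h,i)$ and $(e,j,4)$. Connected sum along the circles does not depend
on the arcs chosen, and makes $\cA$ a commutative graded algebra.
\end{proposition}

A \emph{weight diagram} of degree $k$ is a function $w$ on diagrams with $k$
chords that satisfies $4T$. It is thus a linear functional on $\cA$ that
vanishes outside degree $k$. It is \emph{primitive} if it vanishes on products
of two elements of positive degree.

A \emph{configuration} of $\Gamma$ on $K$ assigns distinct parameters
$s_a\in S^1$ to the legs, in their cyclic order, and points $x_b\in\RR^3$ to
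the free vertices. For a leg put $x_a=K(s_a)$. Direct the propagators
arbitrarily, and let $x_e$ be the vector from the tail of an edge $e$ to its
head. We require $x_e\ne0$ for every propagator. (Requiring all vertices to be
distinct would only remove a null set.) Put
\[
u_e=\frac{x_e}{|x_e|},\qquad
\theta_\Gamma=\bigwedge_{\text{propagators }e}u_e^*\omega,\qquad
I(\Gamma)=\int_{\text{configurations}}\theta_\Gamma .
\]
To orient the domain I use the device of~\cite{AF}. Give the half-propagator at
a leg $a$ the coordinate $s_a$, and give the three at a free vertex $b$ the
coordinates $x_b^1,x_b^2,x_b^3$ in cyclic order. If $\xi_{e^-}$ and $\xi_{e^+}$
are the coordinates at the tail and head of $e$, set
\begin{equation}\label{eq:or}
\orient(\Gamma)=\bigwedge_{\text{propagators }e}d\xi_{e^-}\wedge d\xi_{e^+}.
\end{equation}
Reversing a propagator negates both $\theta_\Gamma$ and $\orient(\Gamma)$.
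Reversing a vertex negates both $\orient(\Gamma)$ and $[\Gamma]$. So no choices
enter the sum over isomorphism classes
\[
Z(K)=\sum_\Gamma\frac{I(\Gamma)}{|\Aut\Gamma|}[\Gamma]
=1+\tfrac12W(K)[\Theta]+\cdots\in\cA .
\]

\begin{theorem}
The integrals $I(\Gamma)$ converge absolutely. There is an element
$\alpha=[\Theta]+(\text{higher degrees})$ of $\cA$, independent of the knot and
given by \eqref{eq:alpha}, such that $\exp(-\frac12W\alpha)\,Z$ is a knot
invariant. Hence, for every weight diagram $w$ of degree $k$,
\begin{equation}\label{eq:main}
I(w)=\sum_\Gamma\frac{w(\Gamma)I(\Gamma)}{|\Aut\Gamma|}
+\sum_{i=1}^k\frac{(-W/2)^i}{i!}\,w(\alpha^iZ)
\end{equation}
is a knot invariant.
\end{theorem}

This is the main theorem of~\cite{Th}, with the anomaly correction written out
as in~\cite{AF,Po}. For primitive $w$ the correction is simply
$-\frac12w(\alpha)W$. The proof ends in Section~\ref{sec:sum}.

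\section{Compactifying with Spanning Trees}\label{sec:config}

Fix a graph $\Gamma$ of degree $k\ge1$ and an isotopy $K_\tau$. Let $X$ be the
space of pairs consisting of $\tau\in[0,1]$ and a configuration on $K_\tau$. It
has dimension $2p+1$ and is oriented by $d\tau\wedge\orient(\Gamma)$. By
compactness and \eqref{eq:divided} there is a constant $\Lambda\ge1$ such that
\begin{equation}\label{eq:chordarc}
\operatorname{dist}(s,s')\le\Lambda\,|K_\tau(s)-K_\tau(s')|
\qquad\text{for all }\tau,s,s'.
\end{equation}

\subsection{Lengths and Directions}

The \emph{length} $\ell_e$ of a propagator is $|x_e|$. The length of an arc is
the length of its parameter interval, so the lengths of the arcs add up to $1$.
For arcs too, put $u_e=x_e/\ell_e$. By \eqref{eq:divided} this vector is a
smooth function of $\tau$, the initial parameter of the arc, and $\ell_e\ge0$.

Fix a leg $a_0$. For each point of $X$, record $\tau$, the parameter $s_{a_0}$,
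the directions of the propagators, and the ratios $\ell_e/\ell_f$ for all pairs
of edges. This gives a map from $X$ to the compact space
\[
Y=[0,1]\times S^1\times(S^2)^p\times[0,\infty]^{\{\text{pairs of edges}\}},
\]
where $[0,\infty]$ has the reciprocal as a coordinate near $\infty$. The ratios
determine the lengths, since the arcs add up to $1$, and so the map is an
embedding. Let $\bX$ be the closure of $X$ in $Y$.

\subsection{The Charts}\label{sec:charts}

\begin{definition}
A \emph{skeleton} $T$ consists of all the arcs, together with $m$ propagators
that form a spanning tree once the circle is contracted to a point. Its edges
are numbered $f_1,\dots,f_{2k}$ in some order.
\end{definition}

Removing the highest-numbered arc $f_*$ from $T$ leaves a spanning tree of
$\Gamma$. For a propagator $e$, let $P_e$ be the path in this tree between the
ends of $e$, and let $\hat e$ be the highest-numbered edge of $P_e$.

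\begin{proposition}\label{prop:atlas}
$\bX$ is a compact manifold with corners, and its inclusion in $Y$ is smooth.
\end{proposition}

\begin{proof}
For each skeleton $T$, let $\pi_T$ select the following coordinates of $Y$:
\[
\tau,\qquad s_{a_0},\qquad u_f\ \ (f\text{ a propagator of }T),\qquad
\rho_j=\ell_{f_j}/\ell_{f_{j+1}}\ \ (1\le j<2k).
\]
Regard these as independent variables on
$R_T=[0,1]\times S^1\times(S^2)^m\times[0,\infty)^{2k-1}$. For $i\le j$ the
ratio $\ell_{f_i}/\ell_{f_j}$ is the monomial $\rho_i\cdots\rho_{j-1}$. The
length of an arc $f$ is
\[
\ell_f=\frac{\ell_f/\ell_{f_*}}{\sum_{\text{arcs }g}\ell_g/\ell_{f_*}},
\]
which is smooth on all of $R_T$ because the denominator is at least $1$. So the
parameters $s_a$ and the vectors $u_f$ of the arcs are smooth on $R_T$.
Therefore so is
\begin{equation}\label{eq:z}
z_e=\frac{x_e}{\ell_{\hat e}}
=\sum_{f\in P_e}\pm\frac{\ell_f}{\ell_{\hat e}}\,u_f
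\end{equation}
for every propagator $e$. Let $U_T\subset R_T$ be the open set where no $z_e$
vanishes. Placing the vertices one at a time along $T$ identifies $X$ with the
dense part of $U_T$ where all $\rho_j>0$.

On $U_T$ we have $u_e=z_e/|z_e|$ and $\ell_e/\ell_{\hat e}=|z_e|$. Every ratio
of lengths is thus a positive smooth function times a monomial or the
reciprocal of a monomial. Hence $X\to Y$ extends to a smooth map
$g_T\colon U_T\to Y$, with image in $\bX$. The maps $g_T$ and $\pi_T$ are
inverse on $X$. By continuity they are inverse homeomorphisms between $U_T$ and
the open subset $\bX\cap\pi_T^{-1}(U_T)$ of $\bX$. These are the charts, and
the transition maps $\pi_{T'}\circ g_T$ are smooth.

It remains to see that they cover $\bX$. Given a point of $X$, choose a
skeleton of least total length, numbered in order of increasing length. I claim
that for every propagator $e$,
\begin{equation}\label{eq:key}
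\ell_{\hat e}\le M\ell_e,\qquad\text{where }M=(m+1)\Lambda .
\end{equation}
A propagator $f$ on $P_e$ has $\ell_f\le\ell_e$, or else exchanging $f$ for $e$
would shorten the skeleton. The arcs on $P_e$, if there are any, form one
segment, between legs $a$ and $a'$. Going from $a$ to $a'$ along $e$ and the
rest of $P_e$ shows that $|x_a-x_{a'}|\le(m+1)\ell_e$. By \eqref{eq:chordarc},
one of the two segments of the circle between $a$ and $a'$ has length at most
$M\ell_e$. Either it is the segment on $P_e$, or it contains the longest arc
$f_*$. In both cases every arc on $P_e$ has length at most $M\ell_e$. This
proves \eqref{eq:key}.

Our point therefore lies in $g_T(N_T)$, where $N_T\subset U_T$ is the compact
set on which all $\rho_j\le1$ and all $|z_e|\ge1/M$. The finite union of the
sets $g_T(N_T)$ is closed and contains $X$, so it is all of $\bX$.
\end{proof}

In particular $\theta_\Gamma$ is a smooth closed form on $\bX$. Restricting it
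to $\tau=0$ proves that $I(\Gamma)$ converges absolutely.

\subsection{The Faces}

Apart from $\tau=0$ and $\tau=1$, the boundary of codimension one is where
exactly one $\rho_j$ vanishes. At such a point the edges fall into two nonempty
classes, \emph{short} and \emph{long}. Ratios within a class are positive and
finite, and the ratio of a short edge to a long one is $0$. Let $X_C$ be the
face on which the set of short edges is $C$. It is \emph{at infinity} if every
arc is short, and \emph{finite} otherwise.

Suppose $X_C$ is finite and nonempty. Comparison with a long arc shows that all
lengths are smooth near $X_C$, and that exactly the short ones vanish on it.
Call the components of the subgraph $C$ \emph{clusters}. By
\eqref{eq:chordarc}, the legs of a cluster are joined in a row by short arcs.
Choose a root $o$ in each cluster, a leg if possible, and write its other
vertices as
\[
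s_a=s_o+y_a\quad\text{(legs)},\qquad x_b=x_o+y_b\quad\text{(free vertices)}.
\]
These displacements, for all clusters together, form a vector $y$ in a
Euclidean space $V$. Let $q$ stand for $\tau$ and the coordinates of the
remaining vertices. The change of variables to $(q,y)$ has Jacobian $1$. Write
$y=r\eta$ with $|\eta|=1$.

Think of $\eta$ as a magnified picture of each cluster, with the root at $0$, a
free vertex $b$ at $\eta_b$, and a leg $a$ at $\eta_aK_\tau'(s_o)$. Call
$(q,\eta)$ \emph{admissible} if $q$ is a configuration of the contracted graph
$\Gamma/C$, and if in the magnified picture the legs are strictly in order and
the short propagators are nonzero.

\begin{lemma}\label{lem:polar}
The functions $(q,\eta,r)$ are coordinates on $\bX$ near $X_C$, in which $X_C$
is the set of admissible pairs with $r=0$. On $X_C$, long propagators take their
directions from $q$, and short ones from the magnified picture.
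\end{lemma}

\begin{proof}
For a short propagator, \eqref{eq:divided} shows that $x_e/r$ is smooth down to
$r=0$, where it is the edge vector in the magnified picture. For a short arc,
$\ell_e/r$ is linear in $\eta$. So near an admissible pair all coordinates of
$Y$ are smooth in $(q,\eta,r)$, and $r=0$ gives a point of $X_C$.

Conversely, fix a short edge $f$. Near a point of $X_C$, the functions $q$,
$\ell_f$ and $y/\ell_f$ are smooth on $\bX$. For the last of these, sum the
terms $\pm\ell_e/\ell_f$ or $\pm(\ell_e/\ell_f)u_e$ along short paths from the
roots. Also $y/\ell_f\neq0$, since $\ell_f=O(|y|)$. So $\eta$ and $r$ are
smooth, and $\ell_e/r>0$ for every short edge, which gives admissibility. The
two constructions are inverse for $r>0$, hence also for $r=0$.
\end{proof}

I identify the unit sphere of $V$ with the set of rays in $V$, so that
invertible linear maps act on it.

\section{The Variation}\label{sec:variation}

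\subsection{Stokes' Formula}

Orient each $X_C$ by putting the \emph{inward} normal first. By Stokes' theorem
for compact manifolds with corners~\cite[Theorem 16.25]{Lee}, the integral of
$\theta_\Gamma$ over the boundary of $\bX$ is zero. So the change in
$I(\Gamma)$ from $K_0$ to $K_1$ is $\sum_C\int_{X_C}\theta_\Gamma$. Applied to
subintervals, this also shows that $I(\Gamma)$ is continuous in $\tau$.

If a finite group $H$ acts on a finite set and $F$ is an invariant function,
then
\begin{equation}\label{eq:orbit}
\frac1{|H|}\sum_xF(x)=\sum_{\text{orbits}}\frac{F(x)}{|\operatorname{Stab}x|}.
\end{equation}
The variation of $Z$ is therefore a sum over isomorphism classes of pairs:
\begin{equation}\label{eq:stokes}
Z(K_1)-Z(K_0)=\sum_{(\Gamma,C)}\frac{[\Gamma]}{|\Aut(\Gamma,C)|}
\int_{X_C}\theta_\Gamma .
\end{equation}

\subsection{Cancelling the Principal Faces}

A finite face is \emph{principal} if it has just one short edge.

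\begin{proposition}\label{prop:principal}
The principal faces contribute zero to \eqref{eq:stokes}.
\end{proposition}

\begin{proof}
If the face with short edge $e$ is nonempty, then $e$ is not a chord and
$G=\Gamma/e$ has no looped propagator. The graph $G$ has one four-valent
vertex, which can be expanded in three ways. The expansions are the graphs in
\eqref{eq:STU} if the vertex is on the circle, and those in \eqref{eq:IHX} if
it is free. The classes of pairs $(\Gamma,e)$ that contract to $G$ are the
orbits of $\Aut G$ on the three expansions, with stabilizers $\Aut(\Gamma,e)$.
By \eqref{eq:orbit}, they contribute $1/|\Aut G|$ times the sum of
$[\Gamma]\int_{X_{\{e\}}}\theta_\Gamma$ over the three expansions.

By Lemma~\ref{lem:polar}, each of the three faces is the space of
configurations $q$ of $G$, times a point if $e$ is an arc, or times the sphere
of directions $u_e$ if $e$ is a propagator. Since $\int_{S^2}\omega=1$, each
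integral is $\pm\int\theta_G$. Appendix~\ref{sec:signs} shows that the signs
are those of \eqref{eq:STU} or \eqref{eq:IHX}. So the sum vanishes.
\end{proof}

\section{Hidden Faces}\label{sec:hidden}

\subsection{Faces at Infinity}

\begin{proposition}\label{prop:infinity}
The form $\theta_\Gamma$ vanishes on every face at infinity.
\end{proposition}

\begin{proof}
Work in a chart $U_T$. Let $B$ be the set of vertices that are not joined to
the circle by short edges of $T$. It consists of free vertices, and it is
nonempty because $T$ has a long propagator. Let $T_B$ consist of the $|B|$
edges of $T$ that lead from the vertices of $B$ towards the circle. It contains
every long edge of $T$.

Let $e$ be a propagator with an end in $B$. If $P_e$ has a long edge, the short
terms of \eqref{eq:z} vanish on the face. If not, $P_e$ stays inside $B$.
Either way, only edges of $T_B$ contribute to $z_e$. So the directions of all
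such $e$ depend on $3|B|-1$ variables, namely the directions and consecutive
length ratios in $T_B$. But there are at least $3|B|/2$ such propagators. The
product of their forms has degree at least $3|B|$, and so it is zero.
\end{proof}

\subsection{Three Reasons to Vanish}

Now let $X_C$ be a nonempty finite face with $|C|\ge2$. Let $\gamma$ be the
graph formed by all vertices of the clusters and the short \emph{propagators}.
I will show that $\int_{X_C}\theta_\Gamma=0$ in each of three cases. In the
first two, $\eta$ can be moved with nonzero velocity while all directions of
propagators stay fixed. This suffices because $\theta_\Gamma$ has top degree
on~$X_C$.

\begin{case}\label{case:disc}
$\gamma$ is disconnected.
\end{case}
\begin{proof}
If there are several clusters, dilate one of them. If there is only one, every
component of $\gamma$ contains a leg. Slide a component that does not contain
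the root along the tangent line. This keeps the vector of each short propagator
fixed, so it is not an overall dilation as long as there is a short propagator.
If there is none, no direction depends on $\eta$, which ranges over an open set
in a sphere of dimension $|C|-1>0$.
\end{proof}

\begin{case}\label{case:one}
Some free vertex $b$ meets exactly one short edge.
\end{case}
\begin{proof}
Choose a root other than $b$, and move $b$ along that edge. The other short
edges stay fixed, so this is not an overall dilation.
\end{proof}

\begin{case}\label{case:two}
Some free vertex $b$ meets exactly two short edges.
\end{case}
\begin{proof}
This is Kontsevich's involution~\cite{Ko}. Choose a root other than $b$, and
direct the two edges as $c\to b\to d$, where possibly $c=d$. In the magnified
picture, reflect $b$ through the midpoint of $c$ and $d$. For fixed $q$ this is
a linear involution of $V$ with determinant $-1$. It exchanges the two edge
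vectors and changes no others. So it preserves admissibility and
$\theta_\Gamma$, and it reverses the orientation of $X_C$.
\end{proof}

\subsection{The Faces That Remain}

Call a finite face \emph{anomalous} if $\gamma$ is an entire component of the
graph of propagators of $\Gamma$. Its legs are then joined in a row by the
short arcs.

\begin{proposition}\label{prop:remain}
The sum \eqref{eq:stokes} may be restricted to the anomalous faces.
\end{proposition}

\begin{proof}
By Propositions~\ref{prop:principal} and~\ref{prop:infinity}, we need only
consider finite faces with $|C|\ge2$. By Case~\ref{case:disc} we may take
$\gamma$ to be connected, so that each of its vertices meets a short
propagator. By Cases~\ref{case:one} and~\ref{case:two} we may assume that each
of its free vertices meets three. Then no long propagator meets $\gamma$.
\end{proof}

\section{The Anomaly}\label{sec:anomaly}

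\subsection{Summing the Anomalous Faces}\label{sec:sum}

An anomalous pair $(\Gamma,C)$ is obtained by inserting $\gamma$ into an arc
$e$ of a graph $\Gamma'$, which may be the bare circle. Here $\gamma$ is any
connected graph of propagators whose set of legs is nonempty and
\emph{linearly} ordered. Write $[\gamma]$ for the class obtained by placing
these legs on a circle. Then
\begin{equation}\label{eq:split}
[\Gamma]=[\gamma][\Gamma'],\qquad
\Aut(\Gamma,C)=\Aut\gamma\times\Aut(\Gamma',e),
\end{equation}
where automorphisms of $\gamma$ fix its legs.

Take the first leg of $\gamma$ as root. For $v\in S^2$, let $Q_\gamma(v)$ be
the set of admissible magnified pictures $\eta$ of $\gamma$, with each leg $a$
at $\eta_av$. Orient it by the form $\mu$ for which $\orient(\gamma)$ is a
positive multiple of $ds_o\wedge dr\wedge\mu$. These sets are the fibers of a
bundle over $S^2$, and $\theta_\gamma$ is a form of top degree on its total
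space. Rotations preserve $\theta_\gamma$ and the orientations. So integration
over the fibers gives $\kappa_\gamma\,\omega$ for a constant $\kappa_\gamma$.
Define
\begin{equation}\label{eq:alpha}
\alpha=\sum_\gamma\frac{\kappa_\gamma}{|\Aut\gamma|}[\gamma].
\end{equation}
For a single chord the fiber is a point and the direction is $v$. Hence
$\alpha$ begins with $[\Theta]$.

By Lemma~\ref{lem:polar}, a point of $X_C$ consists of $\tau$, a configuration
of $\Gamma'$ on $K_\tau$, a parameter $s$ in the arc $e$, and a point of
$Q_\gamma(v(\tau,s))$. Here $v(\tau,s)$ is the unit tangent, and the
coordinates $\eta_a$ have been multiplied by $|K'_\tau(s)|$. The orientation is
$d\tau\wedge ds\wedge\mu\wedge\orient(\Gamma')$, and the form is
$\theta_\gamma\wedge\theta_{\Gamma'}$.

This description also shows that the integral defining $\kappa_\gamma$
converges absolutely. Take $\Gamma'$ to be the bare circle, and let $K_\tau$ be
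a round circle turning about a diameter, so that $v^*\omega\not\equiv0$. The
integral over $X_C$ converges absolutely by Proposition~\ref{prop:atlas}. By
Fubini's theorem so does the integral over some fiber, and by rotation so does
the integral over every fiber.

\begin{proof}[Proof of the theorem]
Integrating over $Q_\gamma(v)$ leaves
$\kappa_\gamma\,v^*\omega\wedge\theta_{\Gamma'}$. The form $v^*\omega$ is a
multiple of $d\tau\wedge ds$, so only the restriction of $\theta_{\Gamma'}$ to
fixed $\tau$ matters. When we sum over the arcs $e$ of $\Gamma'$, the parameter
$s$ runs over the whole circle. Thus
\[
\sum_e\int_{X_C}\theta_\Gamma
=\kappa_\gamma\int_0^1A(\tau)\,I(\Gamma')(K_\tau)\,d\tau ,
\]
with $A$ as in \eqref{eq:writhe}. Proposition~\ref{prop:remain}, together with
\eqref{eq:split} and \eqref{eq:orbit}, now gives
\[
Z(K_1)-Z(K_0)=\alpha\int_0^1A(\tau)\,Z(K_\tau)\,d\tau .
\]
The same holds on every subinterval, and the integrand is continuous in each
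degree. So
\[
\frac{dZ}{d\tau}=A\,\alpha Z=\frac12\frac{dW}{d\tau}\,\alpha Z ,
\]
and $\exp(-\frac12W\alpha)Z$ is constant. Applying $w$ gives \eqref{eq:main}.
\end{proof}

\subsection{The Invariants Are Vassiliev}\label{sec:vassiliev}

The $j$th \emph{derivative} of a knot invariant, evaluated on a curve with $j$
transverse double points, is its alternating sum over the $2^j$ resolutions. To
compute it I count legs, as in \cite{Th,AF,Po}. To make the count exact, I
first write each crossing change as two independent detours. That device is
Goussarov's~\cite{Go}; see also~\cite{BN3}.

\begin{proposition}\label{prop:vassiliev}
If $w$ has degree $k$, the $(k+1)$st derivative of $I(w)$ vanishes. If moreover
$w$ vanishes on diagrams with an isolated chord, the $k$th derivative on a
curve with chord diagram $D$ is $w(D)$.
\end{proposition}

The extra hypothesis is necessary, since the top derivative of any Vassiliev
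invariant of unframed knots satisfies it.

\begin{proof}
Enclose the $j$ double points in disjoint small balls. In each ball, measure
height along the normal to the two tangents, and name the strands so that the
resolution is positive when the first passes over the second. Using bump
functions, give each strand two routes, numbered $0$ and $1$. For the first
strand these pass the crossing at heights $0$ and $2\delta$, and for the second
at heights $3\delta$ and $\delta$, with $\delta>0$ small. The crossing is
positive exactly when both strands take route $1$.

We now have $2j$ disjoint parameter intervals $J$ with two routes each, giving
knots $K^\epsilon$ for $\epsilon\in\{0,1\}^{2j}$. The $j$th derivative of an
invariant $F$ is $\Delta F=\sum_\epsilon(-1)^{|\epsilon|}F(K^\epsilon)$.

Each term of \eqref{eq:main} is a multiple of
$w(\alpha^i[\Gamma])\,W^iI(\Gamma)$ with $i+\deg\Gamma\le k$. The product
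$W^iI(\Gamma)$ is an integral involving at most $2k$ points of $S^1$. Up to a
null set its domain is independent of the knot, and its integrand involves the
knot only through $K$ and $K'$ at those points. So $\Delta$ kills the integrand
unless every interval $J$ contains one of the points. For $j=k+1$ this is
impossible.

For $j=k$ it forces $\Gamma$ to be a chord diagram of degree $k-i$, with one
point in each interval. Then $w(\alpha^i[\Gamma])=w([\Theta]^i[\Gamma])$, which
vanishes for $i>0$. So take $i=0$, and fix an assignment of legs to intervals.
The alternating sum factors over the chords. A chord from $J$ to $J'$
contributes Gauss's integral for the linking number of $L_J$ and $L_{J'}$,
where the loop $L_J$ goes out along route $1$ and back along route $0$. This is
$0$ for loops in different balls. It is $1$ for loops in the same ball, since
the first passes over the second just once, positively. Thus $\Delta I(\Gamma)$
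counts the isomorphisms $\Gamma\to D$, and $\Delta I(w)=w(D)$.
\end{proof}

\subsection{Parity}

No division into cases by parity was needed above. The parity restrictions on
the correction term in~\cite{Th} can instead be read off afterwards. Let
$\varepsilon$ be the automorphism of $\cA$ that multiplies degree $k$ by
$(-1)^k$. Let $\sigma$ reverse the circle of a graph with $n$ legs and multiply
by $(-1)^n$. It respects \eqref{eq:STU} and products, so it is also an
automorphism.

\begin{proposition}
We have $\varepsilon\alpha=-\alpha$ and $\sigma\alpha=\alpha$. So a primitive
weight diagram needs no correction if its degree is even, or if it is odd under
reversal of the circle.
\end{proposition}

\begin{proof}
The preceding proof, applied to a planar curve with one double point, gives
four unknots with $\Delta W=2$. So some isotopy has
$t=\frac12\bigl(W(K_1)-W(K_0)\bigr)\ne0$, and by the theorem
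$Z(K_1)Z(K_0)^{-1}=\exp(t\alpha)$. Replacing $K$ by $-K$ multiplies $I(\Gamma)$
by $(-1)^{m+p}=(-1)^k$. It therefore replaces $Z$ by $\varepsilon Z$ and $t$ by
$-t$. Replacing $K(s)$ by $K(-s)$ replaces $Z$ by $\sigma Z$ and preserves $t$.
Now take logarithms.
\end{proof}

\appendix
\section{Signs}\label{sec:signs}

Here I check the signs used in Proposition~\ref{prop:principal}. Direct the
propagators of $G$ and assign coordinates at its trivalent vertices once, for
all three expansions. Give the half-propagators at the four-valent vertex
formal coordinates $\xi_1,\xi_2,\dots$.

If that vertex lies on the circle, with parameter $s$, write the product
\eqref{eq:or} over the propagators of $G$ as $d\xi_1\wedge d\xi_2\wedge\nu$. In
$\Gamma_S$, direct $e$ from the leg to the free vertex $b$, so that
$x_b=K_\tau(s)+ru_e$. At fixed $\tau$,
\begin{align*}
\orient(\Gamma_S)&=ds\wedge dx_b^1\wedge dx_b^2\wedge dx_b^3\wedge\nu
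 =4\pi r^2\,ds\wedge dr\wedge u_e^*\omega\wedge\nu,\\
\orient(\Gamma_{12})&=ds\wedge d(s+r)\wedge\nu=ds\wedge dr\wedge\nu,\\
\orient(\Gamma_{21})&=d(s+r)\wedge ds\wedge\nu=-ds\wedge dr\wedge\nu .
\end{align*}
The three face integrals therefore have signs $+,+,-$, as in \eqref{eq:STU}.

If the vertex is free, write the product as
$d\xi_1\wedge d\xi_2\wedge d\xi_3\wedge d\xi_4\wedge\nu$. In $\Gamma_{12|34}$,
direct $e$ from the vertex $b$ carrying $1,2$ to the vertex $c$ carrying $3,4$.
Then
\[
\orient(\Gamma_{12|34})
=dx_b^1\wedge dx_c^1\wedge dx_b^2\wedge dx_b^3\wedge dx_c^2\wedge dx_c^3\wedge\nu
=d^3x_b\wedge d^3x_c\wedge\nu .
\]
A cyclic permutation of $1,2,3$ is even, so the other two expansions give the
same expression. The three face integrals are equal, as \eqref{eq:IHX}
requires.

\end{document}
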